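\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tu}{{\tilde u}}
\newcommand{\tw}{{\tilde w}}
\newcommand{\txi}{{\tilde\xi}}
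\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\br}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Diffusion equations with gradient noise: a short proof]
{A short proof of well-posedness for nonlinear diffusion equations
with gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dareiotis and Gess on existence,
uniqueness and $L_1$-stability of entropy solutions to porous medium type
equations with nonlinear conservative noise. It requires no strong entropy
condition, no doubling of time and no compactness in law, and it gives the
stability estimate with constant one.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{eq:main}
\begin{aligned}
du&=\big(\Delta\Phi(u)+\nabla\cdot G(x,u)\big)\,dt
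+\sum_{k=1}^\infty\nabla\cdot\sigma^k(x,u)\circ d\beta^k(t)
\quad\text{on }(0,T)\times\T^d,\\
u(0)&=\xi,
\end{aligned}
\end{equation}
driven by independent Brownian motions $\beta^k$. The model nonlinearity is
$\Phi(r)=|r|^{m-1}r$ with $m>1$, and $\xi$ may change sign. Dareiotis and Gess
\cite[Theorem 2.7]{DG20} proved that \eqref{eq:main} has exactly one entropy
solution, and that this solution is a Lipschitz function of $\xi$ in $L_1$. We
give a simpler proof of their result (Theorem \ref{thm:main} below). For the
origin of \eqref{eq:main} in particle systems and fluctuating hydrodynamics,
see \cite{FG19,FG24}.

For smoother $\sigma$ and power nonlinearities, Fehrman and Gess \cite{FG19}
had treated \eqref{eq:main} by rough path methods. The probabilistic proof in
\cite{DG20} builds on \cite{DGG19} and doubles both time and space. This
produces an anticipating stochastic integral. It is controlled by a version of
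the strong entropy condition of \cite{FN08}, the $(\star)$-property, which must
then be verified for viscous approximations. These are in turn constructed by
Galerkin approximation, tightness, Skorokhod representation, identification of
martingales and the criterion of \cite{GK96}. The later work \cite{DLW22} on the
Dirichlet problem also rests on the $(\star)$-property. The kinetic theory of
\cite{FG24} does not need it, allows singular noise coefficients and gives a
pathwise contraction. It concerns non-negative solutions and noise of the
product form $\sigma(u)f_k(x)$, so it does not contain the theorem of
\cite{DG20}, and its existence proof again goes through tightness. We know of
no other proof in the generality of \cite{DG20}.

Our argument has three ingredients.
\begin{enumerate}[1.]
\item By the entropy inequality, a mollification of $I_{r<u(t,x)}$ is a real
semimartingale. So any two entropy solutions can be compared by It\^o's product
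rule. This removes the second time variable, the $(\star)$-property and the
study of initial traces.
\item All terms containing $\sigma$ or $G$ add up to a single kernel with
integral zero, which is estimated in Lemma \ref{lem:comm}. This replaces the
term by term analysis in \cite[Section 4]{DG20} and leaves no Gronwall term.
\item Approximate solutions are obtained from a semilinear equation whose
leading coefficients are frozen until the solution has moved by a prescribed
amount. They form a Cauchy sequence on the given probability space. No
quasilinear equation has to be solved beforehand, and only one limit is taken.
\end{enumerate}

Several ideas are borrowed. The use of $I_{r<u}$ goes back to \cite{LPT94}, the
treatment of the parabolic dissipation to \cite{CP03}, and the product rule for
kinetic functions to \cite{DV10,DHV16}. That the noise is a divergence-free
transport in the variables $(x,r)$ underlies \cite{LPS14,FG19}. Lemma
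\ref{lem:comm} is a commutator estimate in the spirit of \cite{DL89}; see
\cite{PSS18} for second order commutators with transport noise. The choice of
scales, the estimate in Lemma \ref{lem:par} and the use of a stability estimate
to get a Cauchy sequence follow \cite{DGG19,DG20}. Partitions by exit times are
familiar from pathwise stochastic integration \cite{Bic81,Kar95}. A different
direct construction, for non-degenerate equations without gradient noise, is in
\cite{HZ17}. Apart from standard stochastic calculus, we quote only the two
classical facts stated at the start of Section \ref{sec:approx}.

Section \ref{sec:form} contains the assumptions and the theorem. The tools are
prepared in Section \ref{sec:aux} and combined into an $L_1$-estimate in Section
\ref{sec:stab}. Approximate solutions are built in Section \ref{sec:approx}, and
Section \ref{sec:proof} concludes. An energy estimate is proved in the appendix.

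\subsection{Notation}
The $\beta^k$ are Wiener processes on $(\Omega,\cF,(\cF_t),\mathbb P)$. We assume
the usual conditions. Nothing is lost by this, since a predictable process for
the usual augmentation of a filtration agrees almost everywhere with one for the
filtration itself. The set $\Omega_T=\Omega\times[0,T]$ carries the predictable
$\sigma$-algebra. Distances on $\T^d=\R^d/\mathbb Z^d$ are taken in the maximum
norm, and $\|\cdot\|_j$ is the norm of $L_j(\T^d)$. A number $m>1$ is fixed, and
$\jb r=1+|r|$. Repeated indices are summed, a dot is the inner product of $\R^d$
or $l_2$, and $\int_{t,x}$ means integration over the whole range of $t$ and $x$.

For a function $g$ of $z=(x,r)\in\T^d\times\R$ we put
$[g](x,r)=\int_0^rg(x,r')\,dr'$, and $g(u)$ is the function
$x\mapsto g(x,u(x))$. The subscripts $x_i$ and $r$ denote partial derivatives,
and $\nabla,\Delta$ act in $x$ only. Thus $g_{x_i}(u)$ is a partial derivative
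evaluated at $u$, whereas $\nabla[g](u)$ is the gradient of a composite function.
We write $A\lesssim B$ for $A\leq NB$. Unless stated otherwise, $N$ depends only
on $d,m,T,\Phi,\sigma,G$, and further dependence is shown by a subscript.

\section{Formulation and main results}\label{sec:form}

We regard $\sigma^i=(\sigma^{ik})_{k\geq1}$ as $l_2$-valued and set
\begin{gather*}
\fra=\sqrt{\Phi'},\qquad p^i=\sigma^i_r,\qquad s=\sigma^j_{x_j},\\
a^{ij}=\tfrac12p^i\cdot p^j,\qquad b^i=p^i\cdot s,\qquad f^i=G^i-\tfrac12b^i.
\end{gather*}
The It\^o form of \eqref{eq:main} is then
\[
du=\Big(\Delta\Phi(u)+\D_{x_i}\big(a^{ij}(u)u_{x_j}+b^i(u)+f^i(u)\big)\Big)dt
+\big(p^{ik}(u)u_{x_i}+s^k(u)\big)d\beta^k .
\]

\begin{assumption}\label{as:Phi}
\begin{enumerate}[(a)]
\item $\Phi$ is odd, differentiable and strictly increasing, $\fra$ is
differentiable on $\R\setminus\{0\}$, and for a constant $N_0$
\[
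|\fra'(r)|\leq N_0|r|^{\frac{m-3}2}\quad(r\neq0),\qquad
\fra(r)\geq N_0^{-1}\quad(|r|\geq1).
\]
\item Initial conditions belong to $L_{m+1}(\Omega,\cF_0;L_{m+1}(\T^d))$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{as:sigma}
For some $\kappa\in(\frac1{m\wedge2},1]$, $\alpha\in(\frac1{2\kappa},1]$ and
$\tilde\alpha\in(0,1)$ the following hold.
\begin{enumerate}[(a)]
\item The functions $p^i$, $p^i_{x_j}$, $p^i_{x_jx_l}$, $p^i_{rx_j}$ are
continuous and bounded, $p^i_r$ is continuous, and
\[
|p^i(x,r)-p^i(x,r')|\leq N_0|r-r'|^\alpha,\qquad
|s(x,0)-s(y,0)|\leq N_0|x-y|^\kappa .
\]
\item For $g\in\{G^i,b^i\}$, the derivative $g_r$ and its weak derivatives
$g_{rx_l}$ are bounded, and
\[
|g_r(x,r)-g_r(x,r')|\leq N_0|r-r'|^\alpha,\quad
|g_{x_l}(x,r)-g_{x_l}(y,r)|\leq N_0\jb r|x-y|^{\tilde\alpha}.
\]
\end{enumerate}
\end{assumption}

These assumptions are in force throughout. They follow from
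\cite[Assumptions 2.2 and 2.3]{DG20}, where the exponents are called
$\bar\kappa,\beta,\tilde\beta$. We have left out the lower bounds on increments
of $[\fra]$ and the bound on $\D_r(s\cdot p^i_{x_l})$, which we do not need.

\begin{remark}\label{rem:bounds}
The function $\fra$ is even and locally H\"older continuous, and
$\fra^2\lesssim\jb r^{m-1}$. (Continuity at $0$ holds because a derivative has no
removable discontinuity.) Since $s_r=p^j_{x_j}$, the functions $s_r$, $s_{rr}$,
$s_{rx_l}$ are bounded, and
\[
|s(x,r)|\lesssim\jb r,\qquad |s(x,r)-s(y,r)|\lesssim\jb r|x-y|^\kappa .
\]
The bounds in (b) also hold for $g=f^i$. They imply that $f^i$ is of class $C^1$
and that $f^i$ and $f^i_{x_l}$ are Lipschitz in $r$, uniformly in $x$.
\end{remark}

For a function $\psi(x,r)$ let
\[
\cA\psi=\D_{x_j}\big(a^{ij}\psi_{x_i}-f^j_r\psi\big),\qquad
\cB\psi=\tfrac12|s|^2\psi_r-b^i\psi_{x_i}+f^i_{x_i}\psi .
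\]
Expanding the derivatives shows that the next definition is
\cite[Definition 2.5]{DG20}.

\begin{definition}\label{def:sol}
A process $u$ is an \emph{entropy solution} of \eqref{eq:main} if:
\begin{enumerate}[(i)]
\item $u\in L_{m+1}(\Omega_T;L_{m+1}(\T^d))$.
\item If $\vartheta\in C_b(\R)$, then
$[\fra\vartheta](u)\in L_2(\Omega_T;W^1_2(\T^d))$ and
$\nabla[\fra\vartheta](u)=\vartheta(u)\nabla[\fra](u)$.
\item Let $\eta\in C^2(\R)$ be convex with $\eta''$ of compact support, let
$0\leq\varrho\in C^\infty(\T^d)$ and $0\leq\varphi\in C_c^\infty([0,T))$, and put
$\psi(x,r)=\varrho(x)\eta'(r)$. Then, almost surely,
\begin{equation}\label{eq:entropy}
-\int_{t,x}\varphi'\varrho\,\eta(u)\leq\varphi(0)\int_x\varrho\,\eta(\xi)
+\int_0^T\varphi\,\cD(\psi)\,dt+\int_0^T\varphi\,\cM^k(\psi)\,d\beta^k,
\end{equation}
where
\begin{align*}
\cD(\psi)&=\int_x\Big([\fra^2\Delta\psi+\cA\psi](u)+(\cB\psi)(u)
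-\psi_r(u)|\nabla[\fra](u)|^2\Big),\\
\cM(\psi)&=\int_x\Big((s\psi)(u)-[\D_{x_i}(p^i\psi)](u)\Big).
\end{align*}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:Phi} and \ref{as:sigma}, problem \eqref{eq:main} has
exactly one entropy solution. The solutions $u,\tu$ starting from $\xi,\txi$
satisfy
\begin{equation}\label{eq:contraction}
\esssup_{t\leq T}\E\|(u(t)-\tu(t))^+\|_1\leq\E\|(\xi-\txi)^+\|_1,
\end{equation}
and hence $\esssup_{t\leq T}\E\|u(t)-\tu(t)\|_1\leq\E\|\xi-\txi\|_1$.
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

We first fix the scales and the mollifiers. The conditions on $\kappa$ and
$\alpha$ allow us to choose $\nu$, and then $\mu$, with
\[
\frac1\alpha\vee\frac2{m\wedge2}<\nu<2\kappa,\qquad \frac2\nu<\mu<m\wedge2 .
\]
Put $\gamma=\min\{\kappa,\tilde\alpha,2\kappa-\nu,\mu\nu-2\}>0$. For
$\eps\in(0,1/2)$ let $\delta=\eps^\nu$ and $\theta=\delta/2$, so that
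$\delta\leq\delta^\alpha\leq\eps$. Take a smooth probability density $\rho$
supported in $(0,1/2)$, write $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$ and
$\varrho_\eps=\rho_\eps^{\otimes d}$, and for $\zeta=(x_0,c)\in\T^d\times\R$ set
\[
J_\zeta(x,r)=\varrho_\eps(x-x_0)\,\frac1\theta
\int_{r-c-\theta}^{r-c}\rho_\delta .
\]
This function vanishes unless $c<r<c+\delta$. With $z=(x,r)$ and $z'=(y,r')$,
\[
K(z-z'):=\int_\zeta J_\zeta(z)J_\zeta(z')=\lambda(x-y)\,\ell(r-r'),
\]
where $\lambda$ and $\ell$ are even probability densities supported in
$\{|x|\leq\eps\}$ and $[-\delta,\delta]$. Their derivatives of order $j\leq 2$
are bounded by $N\eps^{-d-j}$ and $N\delta^{-1-j}$. For functions $w,\tw$ on
$\T^d$ and a kernel $g(z,z')$ vanishing for $|r-r'|>\delta$, we write
\[
\br g_{w,\tw}=\int_{x,y}\Big(\int_{-\infty}^{w(x)}\!\int_{\tw(y)}^\infty
g\,dr'dr\Big),\qquad
\osc_\eps(w)^2=\eps^{-d}\!\int_{|x-y|\leq\eps}\!|w(x)-w(y)|^2 .
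\]
If $w\in L_2$, then $\osc_\eps(w)\lesssim\|w\|_2$ and $\osc_\eps(w)\to0$ as
$\eps\to0$. For $g=K$ the inner integral equals
$\lambda(x-y)\int\ell(r)(w(x)-\tw(y)-r)^+dr$, whence
\begin{equation}\label{eq:K}
\big|\br K_{w,\tw}-\|(w-\tw)^+\|_1\big|\lesssim\delta+\osc_\eps(\tw).
\end{equation}

The coefficients $\sigma$ and $G$ will enter through two operators on
$\T^d\times\R$,
\begin{equation}\label{eq:div}
V\psi=\D_{x_i}(p^i\psi)-\D_r(s\psi),\qquad L\psi=\cA\psi+\D_r\cB\psi .
\end{equation}
Both are divergences. On the other hand, their zero order terms cancel:
\[
V=p^i\D_{x_i}-s\,\D_r,\qquad
L=a^{ij}\D_{x_i}\D_{x_j}-b^i\D_{x_i}\D_r+\tfrac12|s|^2\D_r^2
+B^i\D_{x_i}+B^0\D_r,
\]
with $B^i=a^{ij}_{x_j}-f^i_r-b^i_r$ for $1\leq i\leq d$ and
$B^0=f^i_{x_i}+s\cdot s_r$. Define
\[
\Gamma(z,z')=(L_z+L_{z'}+V_z\cdot V_{z'})K(z-z').
\]
The second order terms complete a square. Writing $\hat g=g(z)-g(z')$, we get
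\begin{equation}\label{eq:Gamma}
\Gamma=\big(\tfrac12\hat p^i\cdot\hat p^j\lambda_{x_ix_j}
+\hat B^i\lambda_{x_i}\big)\ell+\hat B^0\lambda\ell'
+\tfrac12|\hat s|^2\lambda\ell''-\hat p^i\cdot\hat s\,\lambda_{x_i}\ell' .
\end{equation}
Moreover, as $L1=0$ and $L_{z'},V_{z'}$ are divergences,
\begin{equation}\label{eq:zero}
\int\Gamma(z,z')\,dz'=0 .
\end{equation}

\begin{lemma}\label{lem:comm}
For all $w,\tw\in L_2(\T^d)$,
\[
|\br\Gamma_{w,\tw}|\lesssim\eps^\gamma(1+\|\tw\|_2^2)
+\osc_\eps(\tw)(1+\|\tw\|_2).
\]
\end{lemma}

\begin{proof}
Only points with $|x-y|\leq\eps$ and $|r-r'|\leq\delta$ matter. There, by
Assumption \ref{as:sigma}, Remark \ref{rem:bounds} and $\delta^\alpha\leq\eps$,
\begin{equation}\label{eq:incr}
|\hat p^i|+|\hat B^i|\lesssim\eps,\qquad|\hat s|\lesssim\eps^\kappa\jb r,\qquad
|\hat B^0|\lesssim(\eps^\kappa+\eps^{\tilde\alpha})\jb r .
\end{equation}
Hence
\[
|\Gamma|\lesssim\eps^{-d}\delta^{-2}
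\big(\delta+\eps^\kappa+\eps^{\tilde\alpha}+\eps^{2\kappa}\delta^{-1}\big)\jb r^2
\lesssim\eps^{\gamma-d}\delta^{-2}\jb r^2 .
\]
In the part of $\br\Gamma_{w,\tw}$ where $r\leq\tw(y)+\delta$, both $r$ and $r'$
are within $2\delta$ of $\tw(y)$. This part is therefore bounded by
$N\eps^\gamma(1+\|\tw\|_2^2)$.

For $r>\tw(y)+\delta$ the restriction on $r'$ is void, so the remaining part is
\begin{equation}\label{eq:bulk}
\int_{x,y,r}I_{\tw(y)+\delta<r<w(x)}\,R(x,y,r),\qquad R:=\int_\R\Gamma\,dr' .
\end{equation}
We claim that $|R|\lesssim\eps^{-d}\jb r$. For the terms of \eqref{eq:Gamma} with
the factor $\ell$ this follows from \eqref{eq:incr}. In the next two terms we
integrate by parts in $r'$ and use
$|\D_{r'}\hat B^0|+\big|\D_{r'}^2|\hat s|^2\big|\lesssim\jb r$. For the last term
fix $z$ and $i$, and let $g(y,r')=\hat p^i\cdot\hat s$. Then
$|g(x,r')|\lesssim\delta^{1+\alpha}$, and
\[
\D_{r'}g(y,r')=b^i_r(y,r')-p^i(z)\cdot s_r(y,r')-s(z)\cdot p^i_r(y,r')
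\]
is Lipschitz in $y$ with constant $N\jb r$. Thus
\[
\int g(y,r')\,\ell'\,dr'=\int g(x,r')\,\ell'\,dr'
+\int\D_{r'}\big(g(y,r')-g(x,r')\big)\,\ell\,dr'
\]
is bounded by $N(\delta^\alpha+\eps\jb r)\lesssim\eps\jb r$. This proves the
claim.

By \eqref{eq:zero} we have $\int_yR=0$. So \eqref{eq:bulk} becomes zero when
$\tw(y)$ is replaced by $\tw(x)$. By the claim, the replacement changes it by at
most
\[
N\eps^{-d}\int_{|x-y|\leq\eps}|\tw(x)-\tw(y)|\big(1+|\tw(x)|+|\tw(y)|\big)
\lesssim\osc_\eps(\tw)(1+\|\tw\|_2).\qedhere
\]
\end{proof}

Next, set $\fra_n(r)=\fra(|r|\wedge n)+1/n$ for $n\in\N\cup\{\infty\}$, so that
$\fra_\infty=\fra$. Uniformly in $n$,
\begin{equation}\label{eq:an}
\fra\wedge N_0^{-1}\leq\fra_n\lesssim\jb r^{\frac{m-1}2},\qquad
|\fra_n-\fra|^2\lesssim n^{-1}\jb r^m .
\end{equation}

\begin{lemma}\label{lem:par}
Let $\Gamma_{n,n'}(z,z')=(\fra_n(r)-\fra_{n'}(r'))^2\Delta K(z-z')$. Then
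\[
|\br{\Gamma_{n,n'}}_{w,\tw}|\lesssim
\Big(\eps^\gamma+\frac{\eps^{-2}}{n\wedge n'}\Big)
\big(1+\|w\|_{m+1}^{m+1}+\|\tw\|_{m+1}^{m+1}\big).
\]
\end{lemma}

\begin{proof}
Let $|r-r'|\leq\delta$. By Assumption \ref{as:Phi}, $|\fra(r)-\fra(r')|^2$ is at
most $N\delta^{m-1}$ if $|r|\leq2\delta$, and at most
$N\delta^2|r|^{m-3}\leq N\delta^\mu|r|^{m-1-\mu}$ otherwise. Since $\mu<m$, this
and \eqref{eq:an} give, for $H\geq1$,
\[
\int_{-H}^H\int_\R(\fra_n(r)-\fra_{n'}(r'))^2\,\ell(r-r')\,dr'dr
\lesssim\Big(\delta^\mu+\frac1{n\wedge n'}\Big)H^{m+1}.
\]
Take $H=1+|w(x)|+|\tw(y)|$, integrate against $|\Delta\lambda(x-y)|$, and use
$\eps^{-2}\delta^\mu\leq\eps^\gamma$.
\end{proof}

To obtain uniqueness and existence from the same estimate, we allow small errors
in the entropy inequality.

\begin{definition}\label{def:n}
Let $n\in\N\cup\{\infty\}$. We call $u$ an \emph{$n$-solution} starting from
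$\xi$ if it satisfies Definition \ref{def:sol} with $\fra_n$ in place of $\fra$
and with
\begin{equation}\label{eq:DM}
\begin{aligned}
\cD(\psi)&=\int_x\Big([\fra_n^2\Delta\psi+\cA\psi](u)+(\cB\psi)(u)
-\psi_r(u)|q|^2+\psi_{x_i}(u)e_1^i\Big),\\
\cM(\psi)&=\int_x\Big((s\psi)(u)-[\D_{x_i}(p^i\psi)](u)+\psi(u)e_2\Big).
\end{aligned}
\end{equation}
Here $q=\nabla[\fra_n](u)+e_0$, and $e_0,e_1,e_2\in L_2(\Omega_T\times\T^d)$ are
fields with values in $\R^d,\R^d,l_2$ which do not depend on the test functions
and satisfy
\begin{equation}\label{eq:errors}
\|e_j\|_{L_2(\Omega_T;L_1(\T^d))}\leq1/n,\qquad j=0,1,2.
\end{equation}
\end{definition}

The $\infty$-solutions are precisely the entropy solutions.

\begin{lemma}\label{lem:semi}
Let $u$ be an $n$-solution. There are adapted, right-continuous, non-negative and
non-decreasing processes $(A_t(\zeta))_{t<T}$, jointly measurable in
$(\omega,t,\zeta)$ and with $\E\int_\zeta A_t(\zeta)<\infty$, such that for
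every $\zeta$ the semimartingale
\begin{multline*}
X_t(\zeta):=\int_x\int_{-\infty}^\xi J_\zeta\,dr+\int_0^t\cD(J_\zeta)\,d\tau
+\int_0^t\cM^k(J_\zeta)\,d\beta^k\\
+A_t(x_0,c+\theta)-A_t(x_0,c)
\end{multline*}
equals $\int_x\int_{-\infty}^{u(t)}J_\zeta\,dr$ for almost all $(\omega,t)$.
\end{lemma}

\begin{proof}
For $\eta,\varrho$ as in Definition \ref{def:sol} let
\[
U_t=\int_x\varrho\,\eta(u(t)),\qquad
Z_t=\int_x\varrho\,\eta(\xi)+\int_0^t\cD(\varrho\eta')\,d\tau
+\int_0^t\cM^k(\varrho\eta')\,d\beta^k .
\]
Inequality \eqref{eq:entropy} says that $\int_0^T(Z-U)\varphi'\,dt\leq0$. By
separability this holds, almost surely, for all
$0\leq\varphi\in C_c^\infty([0,T))$ at once. So $Z-U$, extended by zero to $t<0$,
has a non-negative distributional derivative on $(-\infty,T)$. It therefore
agrees for almost all $t$ with
\[
A_t=\lim_{j\to\infty}j\int_t^{t+1/j}(Z-U)\,d\tau,
\]
which is adapted, right-continuous, non-negative and non-decreasing. If $\eta$ is
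affine, then $-\eta$ is admissible too, and $A=0$.

Let $A(\zeta)$ be the process belonging to $\varrho=\varrho_\eps(\cdot-x_0)$ and
$\eta=\eta_c$, where
\[
\eta_c(0)=\eta_c'(0)=0,\qquad\eta_c''=\theta^{-1}\rho_\delta(\cdot-c).
\]
It is jointly measurable, because stochastic integrals of a measurable family of
integrands have a measurable version \cite{SY78}. We have
$\D_rJ_\zeta=\varrho\,(\eta_c-\eta_{c+\theta})''$. Hence
$\int_{-\infty}^rJ_\zeta$ differs from $\varrho\,(\eta_c-\eta_{c+\theta})$ by
$\varrho$ times an affine function of $r$, and the identity for $X$ follows by
linearity.

Finally, $U\geq0$ for $\eta=\eta_c$, so $\E A_t\leq\E Z_t$. The integrals of
$\eta_c''(r)$, $|\eta_c'(r)|$, $\eta_c(r)$ over $c$ are $1/\theta$, $|r|/\theta$,
$r^2/(2\theta)$. By \eqref{eq:DM}, therefore,
\[
\E\int_\zeta A_t(\zeta)\leq N_\eps\E\Big(\|\xi\|_2^2
+\int_0^T\!\!\int_x\big(\jb u^{m+1}+|q|^2+|u||e_1|\big)\Big)<\infty.\qedhere
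\]
\end{proof}

\section{Stability of approximate solutions}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $u$ be an $n$-solution starting from $\xi$ and $\tu$ an $n'$-solution
starting from $\txi$. Objects belonging to $\tu$ carry a tilde. Suppose that
\[
\E\int_{t,x}\big(|u|^{m+1}+|\tu|^{m+1}+|q|^2+|\tilde q|^2\big)\leq\Lambda .
\]
Then, for each $\eps\in(0,1/2)$ and almost all $t$,
\begin{multline*}
\E\|(u(t)-\tu(t))^+\|_1\leq\E\|(\xi-\txi)^+\|_1
+\frac{N_{\eps,\Lambda}}{n\wedge n'}\\
+N_\Lambda\Big(\eps^\gamma+\E\osc_\eps(\txi)+\E\osc_\eps(\tu(t))
+\|\osc_\eps(\tu)\|_{L_2(\Omega_T)}\Big).
\end{multline*}
\end{theorem}

\begin{proof}
\emph{Step 1: the product rule.} Take $X,\tilde X$ from Lemma \ref{lem:semi} and
put $Y=1-\tilde X$. Values at time $0-$ are defined by setting
$A_{0-}=\tilde A_{0-}=0$. For almost all $(\omega,t)$,
\[
X_t(\zeta)=\int_x\int_{-\infty}^{u(t,x)}J_\zeta,\qquad
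Y_t(\zeta)=\int_y\int_{\tu(t,y)}^\infty J_\zeta,\qquad
\int_\zeta X_tY_t=\br K_{u(t),\tu(t)},
\]
and the same holds at $0-$ with $\xi,\txi$. We suppress $x_0$. By these formulas
and right-continuity, for each $\zeta$, almost surely and at all times including
$0-$,
\begin{equation}\label{eq:mono}
0\leq X(c)\leq X(c-\theta)\leq1,\qquad 0\leq Y(c-\theta)\leq Y(c)\leq1 .
\end{equation}
We apply It\^o's product rule. The stochastic integrals have mean zero, since
$X,Y$ are bounded and $\cM(J_\zeta),\tilde\cM(J_\zeta)\in L_2(\Omega_T;l_2)$. Thus
\begin{align*}
\E X_tY_t={}&\E X_{0-}Y_{0-}+\E\int_0^tP\,d\tau
+\E\int_{[0,t]}Y_\tau(c)\,d\big(A_\tau(c+\theta)-A_\tau(c)\big)\\
&+\E\int_{[0,t]}X_{\tau-}(c)\,
d\big(\tilde A_\tau(c)-\tilde A_\tau(c+\theta)\big),
\end{align*}
where
\[
P=Y\cD(J_\zeta)-X\tilde\cD(J_\zeta)-\cM(J_\zeta)\cdot\tilde\cM(J_\zeta).
\]
Common jumps are accounted for by the use of $Y_\tau$ in place of $Y_{\tau-}$.
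Now integrate over $\zeta$. As $A_t,\tilde A_t$ are integrable in
$(\omega,\zeta)$, we may shift $c$, and the last two terms become
\[
\E\int_\zeta\int_{[0,t]}\Big(\big(Y_\tau(c-\theta)-Y_\tau(c)\big)dA_\tau(c)
+\big(X_{\tau-}(c)-X_{\tau-}(c-\theta)\big)d\tilde A_\tau(c)\Big).
\]
This is non-positive by \eqref{eq:mono}. The bounds in Step 2 show that $P$ is
integrable in $(\omega,\tau,\zeta)$. So for almost all $t$
\begin{equation}\label{eq:step1}
\E\br K_{u(t),\tu(t)}\leq\E\br K_{\xi,\txi}+\E\int_0^t\int_\zeta P\,d\tau .
\end{equation}

\emph{Step 2: computing $\int_\zeta P$.} The expressions in square brackets in
\eqref{eq:DM} are divergences in $x$. For $\psi=J_\zeta$ we may therefore move
their lower limit of integration from $0$ to $-\infty$. Also,
$(\fra_{n'}^2\Delta+L)J_\zeta$ and $VJ_\zeta$ have integral zero over
$\T^d\times\R$. This gives
\begin{align*}
\cD(J_\zeta)&=\int_x\int_{-\infty}^u(\fra_n^2\Delta+L)J_\zeta
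-\int_x(\D_rJ_\zeta)(u)|q|^2+\int_x(\nabla J_\zeta)(u)\cdot e_1,\\
-\tilde\cD(J_\zeta)&=\int_y\int_\tu^\infty(\fra_{n'}^2\Delta+L)J_\zeta
+\int_y(\D_rJ_\zeta)(\tu)|\tilde q|^2
-\int_y(\nabla J_\zeta)(\tu)\cdot\tilde e_1,\\
-\cM(J_\zeta)&=\int_x\int_{-\infty}^uVJ_\zeta-\int_xJ_\zeta(u)e_2,\qquad
\tilde\cM(J_\zeta)=\int_y\int_\tu^\infty VJ_\zeta+\int_yJ_\zeta(\tu)\tilde e_2 .
\end{align*}
We multiply out and integrate in $\zeta$ first. To justify this, note that by
\eqref{eq:div} the integrals over $r<u(x)$ of
\[
J_\zeta,\qquad VJ_\zeta,\qquad \fra_n\nabla J_\zeta,\qquad
(\fra_n^2\Delta+L)J_\zeta
\]
are bounded, respectively, by $N_\eps I_{c<u(x)}$ times
\begin{equation}\label{eq:fubini}
1,\qquad1+\jb cI_{|c-u(x)|\leq1},\qquad\jb c^{\frac{m-1}2},\qquad
\jb c^{m-1}+\jb c^2I_{|c-u(x)|\leq1}.
\end{equation}
The analogous bounds, with the factor $I_{c>\tu(y)-1}$, hold for the integrals
over $r'>\tu(y)$. Here and in Step 3 we only multiply the first type by the
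fourth, the second by the second, and the third by the third. Each such product
has norm at most $N_\eps(1+|u(x)|+|\tu(y)|)^{m+1}$ in $L_1(d\zeta)$. For fixed
$x,y$, the variables $r,r',\zeta$ range over a bounded set. So Fubini's theorem
applies.

By \eqref{eq:fubini} and $\int_\zeta(J_\zeta+|\nabla J_\zeta|)\leq N_\eps$, the
terms with errors contribute at most
\[
N_\eps\Big(\|e_1\|_1+\|\tilde e_1\|_1+\big(\|e_2\|_1+\|\tilde e_2\|_1\big)
\big(1+\|u\|_1+\|\tu\|_1+\|e_2\|_1\big)\Big).
\]
Denote by $\mathcal E$ any process with
$\E\int_0^T|\mathcal E|\,dt\leq N_{\eps,\Lambda}/(n\wedge n')$. By
\eqref{eq:errors}, the last expression is such a process. The terms with $|q|^2$
and $|\tilde q|^2$ are absolutely integrable, and for them we use
\[
\int_\tu^\infty\ell'(u-r')\,dr'=\ell(u-\tu)=\int_{-\infty}^u\ell'(r-\tu)\,dr .
\]
Altogether, with $K^*=K(x-y,u(x)-\tu(y))\geq0$,
\begin{equation}\label{eq:step2}
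\int_\zeta P=\br{\Gamma+(\fra_n^2(r)+\fra_{n'}^2(r'))\Delta K}_{u,\tu}
-\int_{x,y}K^*\big(|q(x)|^2+|\tilde q(y)|^2\big)+\mathcal E .
\end{equation}

\emph{Step 3: the dissipation.} The function $J_\zeta$ is a product of a function
of $x$ and a function of $r$. So the chain rule in Definition
\ref{def:sol}\,(ii) yields
\[
\int_xJ_\zeta(u)\nabla[\fra_n](u)=-\int_x\int_{-\infty}^u\fra_n\nabla J_\zeta,
\qquad
\int_yJ_\zeta(\tu)\nabla[\fra_{n'}](\tu)
=\int_y\int_\tu^\infty\fra_{n'}\nabla J_\zeta .
\]
We multiply these identities and integrate in $\zeta$. Since
$\int_\zeta\nabla J_\zeta(z)\cdot\nabla J_\zeta(z')=-\Delta K(z-z')$, we get
\[
\int_{x,y}K^*\,\nabla[\fra_n](u)\cdot\nabla[\fra_{n'}](\tu)
=\br{\fra_n(r)\fra_{n'}(r')\Delta K}_{u,\tu}.
\]
The left side differs from $\int_{x,y}K^*q\cdot\tilde q$ by at most
\[
N_\eps\big(\|e_0\|_1\|\tilde q\|_1+(\|q\|_1+\|e_0\|_1)\|\tilde e_0\|_1\big),
\]
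which is of the form $\mathcal E$. As $|q|^2+|\tilde q|^2\geq2q\cdot\tilde q$, it
follows from \eqref{eq:step2} that
\[
\int_\zeta P\leq\br{\Gamma+\Gamma_{n,n'}}_{u,\tu}+\mathcal E .
\]
Insert this in \eqref{eq:step1}. Lemmas \ref{lem:comm} and \ref{lem:par}, the
Cauchy--Schwarz inequality and \eqref{eq:K} give the assertion.
\end{proof}

\section{Approximations}\label{sec:approx}

We use two classical facts about the equation
\begin{equation}\label{eq:abstract}
du=\nabla\cdot F\,dt+\Sigma^k\,d\beta^k,\qquad u(0)=\xi,
\end{equation}
in the space
$\mathcal S=L_2(\Omega;C([0,T];L_2(\T^d)))\cap L_2(\Omega_T;W^1_2(\T^d))$.

\smallskip\noindent
\emph{Solvability} (a special case of \cite{KR79}, \cite[Theorem 4.2.4]{LR15}).
Let $F(\omega,t,\cdot)$ and $\Sigma(\omega,t,\cdot)$ be predictable maps from
$W^1_2(\T^d)$ to $L_2(\T^d;\R^d)$ and $L_2(\T^d;l_2)$. Suppose that they are
Lipschitz and bounded at $0$, uniformly in $(\omega,t)$, and that for some
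$C>0$ and all $w=w_1-w_2$
\begin{equation}\label{eq:monotone}
-2\int_x(F(w_1)-F(w_2))\cdot\nabla w+\|\Sigma(w_1)-\Sigma(w_2)\|_2^2
\leq C\|w\|_2^2-C^{-1}\|\nabla w\|_2^2 .
\end{equation}
Then \eqref{eq:abstract} with $F=F(u)$, $\Sigma=\Sigma(u)$ has a unique solution
in $\mathcal S$.

\smallskip\noindent
\emph{It\^o's formula} (\cite[Proposition A.1]{DHV16}; it follows from the scalar
formula by mollifying in $x$). Let $u\in\mathcal S$ satisfy \eqref{eq:abstract}
with $F,\Sigma\in L_2(\Omega_T\times\T^d)$. If $\varrho\in C^\infty(\T^d)$ and
$\eta\in C^2(\R)$ has a bounded second derivative, then
\begin{equation}\label{eq:ito}
d\int_x\varrho\eta(u)=\int_x\Big(\tfrac12\varrho\eta''(u)|\Sigma|^2
-F\cdot\nabla\big(\varrho\eta'(u)\big)\Big)dt
+\int_x\varrho\eta'(u)\Sigma^k\,d\beta^k .
\end{equation}

Fix $n\in\N$. Given a predictable $L_2(\T^d)$-valued process $v$, we freeze the
coefficients $\fra_n$ and $p$ at $v$:
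\[
F^i(u)=\fra_n^2(v)u_{x_i}+a^{ij}(v)u_{x_j}+p^i(v)\cdot s(u)+f^i(u),\qquad
\Sigma(u)=p^i(v)u_{x_i}+s(u).
\]
These maps are uniformly Lipschitz and bounded at $0$. On the left of
\eqref{eq:monotone} all terms containing $p(v)$ cancel, leaving
\[
-2\|\fra_n(v)\nabla w\|_2^2+\|s(w_1)-s(w_2)\|_2^2
-2\int_x(f(w_1)-f(w_2))\cdot\nabla w .
\]
Since $\fra_n\geq1/n$, condition \eqref{eq:monotone} holds. Let $S(v)$ be the
solution. If $v=\bar v$ on $(0,\tau]$ for a stopping time $\tau$, then
\begin{equation}\label{eq:causal}
S(v)=S(\bar v)\quad\text{on }[0,\tau].
\end{equation}
To see this, apply \eqref{eq:ito} with $\varrho=1$, $\eta(r)=r^2$ to the
difference, stop at $\tau$, and use \eqref{eq:monotone} and Gronwall's lemma.

\begin{lemma}\label{lem:identity}
Let $u=S(v)$, and define $\cD,\cM$ by \eqref{eq:DM} with $q=\fra_n(v)\nabla u$ and
\begin{gather*}
e_0=(\fra_n(v)-\fra_n(u))\nabla u,\qquad e_2=(p^i(v)-p^i(u))u_{x_i},\\
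e_1^i=(\fra_n^2(u)-\fra_n^2(v))u_{x_i}+(a^{ij}(u)-a^{ij}(v))u_{x_j}
+(p^i(u)-p^i(v))\cdot s(u).
\end{gather*}
For $\varrho,\eta$ as in \eqref{eq:ito} and $\psi=\varrho\eta'$, we have
$d\int_x\varrho\eta(u)=\cD(\psi)\,dt+\cM^k(\psi)\,d\beta^k$.
\end{lemma}

\begin{proof}
By the definitions,
\begin{gather*}
\tfrac12|\Sigma|^2-(F-f(u))\cdot\nabla u=\tfrac12|s(u)|^2-|q|^2,\\
F^i-f^i(u)=\fra_n^2(u)u_{x_i}+a^{ij}(u)u_{x_j}+b^i(u)-e_1^i .
\end{gather*}
After integrating the term with $f(u)$ by parts, the drift in \eqref{eq:ito} is
thus
\[
\int_x\Big((\cB\psi)(u)-\psi_r(u)|q|^2+\psi_{x_i}(u)e_1^i
-\big(\fra_n^2\psi_{x_j}+a^{ij}\psi_{x_i}-f^j_r\psi\big)(u)\,u_{x_j}\Big).
\]
The noise coefficient is
$\int_x\big((s\psi)(u)+\psi(u)e_2+(p^j\psi)(u)u_{x_j}\big)$. It remains to use
\[
\int_xg(u)u_{x_j}=-\int_x[g_{x_j}](u),
\]
which holds for $u\in W^1_2(\T^d)$ and continuous $g$ with
$|g|+|\nabla g|\leq C\jb r$. Indeed, if $g$ is smooth in $x$, the two sides differ
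by the integral of a derivative of $[g](u)$. The general case follows by
mollifying $g$ in $x$.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $n\in\N$ there is an $n$-solution $u_n$ starting from $\xi$, with
\begin{equation}\label{eq:uniform}
\E\int_{t,x}\big(|u_n|^{m+1}+|q_n|^2\big)\lesssim1+\E\|\xi\|_{m+1}^{m+1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h>0$. Start with $\tau_0=0$ and $v^0\equiv\xi$, and define recursively
$u^j=S(v^j)$,
\begin{align*}
\tau_{j+1}&=T\wedge\inf\{t\geq\tau_j:\|u^j(t)-u^j(\tau_j)\|_2\geq h\},\\
v^{j+1}&=v^jI_{[0,\tau_{j+1}]}+u^j(\tau_{j+1})I_{(\tau_{j+1},T]} .
\end{align*}
Let $v$ be the predictable process equal to $v^j$ on $[0,\tau_{j+1}]$ for every
$j$, and to $0$ elsewhere. Put $u=S(v)$. By \eqref{eq:causal}, $u=u^j$ on
$[0,\tau_{j+1}]$. Hence $v=u(\tau_j)$ on $(\tau_j,\tau_{j+1}]$, and
$\|u(\tau_{j+1})-u(\tau_j)\|_2=h$ whenever $\tau_{j+1}<T$. The paths of $u$ are
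uniformly continuous on $[0,T]$, so almost surely $\tau_j=T$ for some $j$.
Consequently
\[
\|u(t)-v(t)\|_2\leq h\qquad\text{for all }t\in[0,T].
\]

By Lemma \ref{lem:energy}, $u$ and $q$ satisfy \eqref{eq:uniform}. In particular,
as $|\nabla u|\leq n|q|$, the norm of $u$ in $L_2(\Omega_T;W^1_2)$ is bounded
independently of $h$. The functions $\fra_n,\fra_n^2,p^i,a^{ij}$ are bounded and
H\"older continuous in $r$ with exponent $\alpha'=\alpha\wedge\frac{m-1}2$,
uniformly in $x$. So the errors in Lemma \ref{lem:identity} obey
\[
\|e_j\|_1\leq N_n\big\||u-v|^{\alpha'}\big\|_2\big(1+\|u\|_{W^1_2}\big)
\leq N_nh^{\alpha'}\big(1+\|u\|_{W^1_2}\big),
\]
and \eqref{eq:errors} holds if $h$ is small enough. Condition (ii) is the usual
chain rule in $W^1_2$, and Lemma \ref{lem:identity} gives \eqref{eq:entropy} with
equality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
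\emph{Step 1: uniqueness.} Apply Theorem \ref{thm:stab} with $n=n'=\infty$ and let
$\eps\to0$ along a sequence. For almost all $t$, the terms with $\osc_\eps$ tend
to zero by dominated convergence. This proves \eqref{eq:contraction}, and
uniqueness with it.

\emph{Step 2: convergence of the approximations.} Take $u_n$ from Proposition
\ref{prop:exist}. The continuous function $\fra\wedge N_0^{-1}$ vanishes on no
interval and equals $N_0^{-1}$ outside $(-1,1)$. So for each $h>0$ its integrals
over intervals of length $h$ have a positive lower bound $c_h$. By \eqref{eq:an},
\[
|r-r'|\leq h+hc_h^{-1}\big|[\fra_n](r)-[\fra_n](r')\big|
\qquad\text{for all }n,r,r'.
\]
By \eqref{eq:errors} and \eqref{eq:uniform}, $\nabla[\fra_n](u_n)$ is bounded in
$L_1(\Omega_T\times\T^d)$. Hence $u_n(\cdot+y)-u_n\to0$ in this space as $y\to0$,
uniformly in $n$. Since $m+1>2$, interpolation with \eqref{eq:uniform} gives the
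same in $L_2(\Omega_T\times\T^d)$. Thus
\[
\lim_{\eps\to0}\sup_n\|\osc_\eps(u_n)\|_{L_2(\Omega_T)}=0 .
\]
Apply Theorem \ref{thm:stab} to $u_n,u_{n'}$ in both orders and integrate in $t$.
Letting first $n,n'\to\infty$ and then $\eps\to0$, we see that $(u_n)$ is a Cauchy
sequence in $L_1(\Omega_T\times\T^d)$. Along a subsequence, $u_n\to u$ almost
everywhere and $q_n\rightharpoonup q$ in $L_2(\Omega_T\times\T^d)$.

\emph{Step 3: the limit is an entropy solution.} Condition (i) follows from
Fatou's lemma. By \eqref{eq:uniform}, the functions $\jb{u_n}^{m\vee2}$ are
uniformly integrable. Also, $\fra_n\to\fra$ locally uniformly. For
$\vartheta\in C_b(\R)$ we therefore have
\begin{equation}\label{eq:weak}
[\fra_n\vartheta](u_n)\to[\fra\vartheta](u)\ \text{ in }L_1,\qquad
\vartheta(u_n)q_n\rightharpoonup\vartheta(u)q\ \text{ in }L_2 .
\end{equation}
By \eqref{eq:errors}, $\nabla[\fra_n\vartheta](u_n)-\vartheta(u_n)q_n\to0$ in
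$L_1$. Hence $\nabla[\fra\vartheta](u)=\vartheta(u)q$, and $\vartheta=1$ shows that
$q=\nabla[\fra](u)$. As $|[\fra\vartheta](u)|^2\leq N_\vartheta\jb u^{m+1}$,
condition (ii) holds.

For (iii), write \eqref{eq:entropy} for $u_n$, multiply by the indicator of a set
$E\in\cF$ and take expectations. Since $\psi$ and $\psi_{x_i}$ are bounded, the
terms with $e_1,e_2$ tend to zero. By \eqref{eq:weak} with
$\vartheta=\sqrt{\eta''}$ and weak lower semicontinuity,
\[
\E I_E\int_{t,x}\varphi\varrho\,\eta''(u)|q|^2
\leq\liminf_{n\to\infty}\E I_E\int_{t,x}\varphi\varrho\,\eta''(u_n)|q_n|^2 .
\]
All other integrands converge almost everywhere. As $\eta''$ has compact support,
they are bounded by a constant times $\jb{u_n}^m$, and those in $\cM$ by a constant
times $\jb{u_n}$. So they converge in $L_1$, and those in $\cM$ in $L_2$. By It\^o's
isometry the stochastic integrals converge too. Since $E$ was arbitrary, $u$
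satisfies \eqref{eq:entropy} almost surely.
\end{proof}

\begin{remark}
The argument of Crandall and Tartar \cite{CT80} turns \eqref{eq:contraction} into a
pathwise estimate. For $\varrho=1$ and $\eta(r)=\pm r$ we have $\cD=\cM=0$, so
entropy solutions conserve mass. By \eqref{eq:contraction}, the solution $\bar u$
starting from $\xi\vee\txi$ dominates $u$ and $\tu$. Hence, for almost all
$(\omega,t)$,
\[
\|(u(t)-\tu(t))^+\|_1\leq\int_x(\bar u(t)-\tu(t))=\|(\xi-\txi)^+\|_1 .
\]
\end{remark}

\appendix
\section{}

\begin{lemma}\label{lem:energy}
In the setting of Lemma \ref{lem:identity}, uniformly in $n$ and $v$,
\[
\E\int_{t,x}\big(|u|^{m+1}+|q|^2\big)\lesssim1+\E\|\xi\|_{m+1}^{m+1}.
\]
\end{lemma}

\begin{proof}
For $H>0$ define $\eta$ by $\eta(0)=\eta'(0)=0$ and
$\eta''(r)=(1+|r|\wedge H)^{m-1}$. Then $|\eta'(r)|\leq|r|\eta''(r)$ and
$r^2\eta''(r)\leq2^{m-1}r^2\eta''(r/2)\lesssim\eta(r)$. So, uniformly in $H$,
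\[
\jb r^2\eta''+\jb r|\eta'|\lesssim1+\eta\lesssim\jb r^{m+1}.
\]
Apply Lemma \ref{lem:identity} with $\varrho=1$. The terms containing $\psi_{x_i}$
vanish, and $\eta''\geq1$, so
\begin{align*}
\cD(\eta')&=\int_x\Big(\big(\tfrac12|s|^2\eta''+f^i_{x_i}\eta'
-[f^i_{rx_i}\eta']\big)(u)-\eta''(u)|q|^2\Big)\\
&\leq N\int_x(1+\eta(u))-\|q\|_2^2 .
\end{align*}
The stochastic integral is a martingale: as $u\in\mathcal S$ and $\eta'$ grows
linearly, the square root of its quadratic variation is integrable. Taking
expectations and applying Gronwall's lemma, we obtain
\[
\sup_{t\leq T}\E\int_x\eta(u(t))+\E\int_{t,x}|q|^2
\lesssim1+\E\|\xi\|_{m+1}^{m+1}.
\]
The claim follows by monotone convergence as $H\to\infty$.
\end{proof}

\begin{thebibliography}{DGG19}

\bibitem[Bic81]{Bic81}
K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales.
\emph{Ann. Probab.} \textbf{9} (1981), 49--89.

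\bibitem[CP03]{CP03}
G.-Q.~Chen and B.~Perthame. Well-posedness for non-isotropic degenerate
parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} \textbf{20} (2003), 645--668.

\bibitem[CT80]{CT80}
M.~G.~Crandall and L.~Tartar. Some relations between nonexpansive and order
preserving mappings. \emph{Proc. Amer. Math. Soc.} \textbf{78} (1980), 385--390.

\bibitem[DG20]{DG20}
K.~Dareiotis and B.~Gess. Nonlinear diffusion equations with nonlinear gradient
noise. \emph{Electron. J. Probab.} \textbf{25} (2020). arXiv:1811.08356.

\bibitem[DGG19]{DGG19}
K.~Dareiotis, M.~Gerencs\'er and B.~Gess. Entropy solutions for stochastic porous
media equations. \emph{J. Differential Equations} \textbf{266} (2019), 3732--3763.

\bibitem[DHV16]{DHV16}
A.~Debussche, M.~Hofmanov\'a and J.~Vovelle. Degenerate parabolic stochastic
partial differential equations: quasilinear case. \emph{Ann. Probab.} \textbf{44}
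(2016), 1916--1955.

\bibitem[DL89]{DL89}
R.~J.~DiPerna and P.-L.~Lions. Ordinary differential equations, transport theory
and Sobolev spaces. \emph{Invent. Math.} \textbf{98} (1989), 511--547.

\bibitem[DLW22]{DLW22}
K.~Du, R.~Liu and Y.~Wang. Entropy solutions to the Dirichlet problem for nonlinear
diffusion equations with conservative noise. arXiv:2211.14735 (2022).

\bibitem[DV10]{DV10}
A.~Debussche and J.~Vovelle. Scalar conservation laws with stochastic forcing.
\emph{J. Funct. Anal.} \textbf{259} (2010), 1014--1042.

\bibitem[FG19]{FG19}
B.~Fehrman and B.~Gess. Well-posedness of nonlinear diffusion equations with
nonlinear, conservative noise. \emph{Arch. Ration. Mech. Anal.} \textbf{233}
(2019), 249--322.

\bibitem[FG24]{FG24}
B.~Fehrman and B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear
Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.}
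\textbf{248} (2024). arXiv:2108.08858.

\bibitem[FN08]{FN08}
J.~Feng and D.~Nualart. Stochastic scalar conservation laws. \emph{J. Funct. Anal.}
\textbf{255} (2008), 313--373.

\bibitem[GK96]{GK96}
I.~Gy\"ongy and N.~Krylov. Existence of strong solutions for It\^o's stochastic
equations via approximations. \emph{Probab. Theory Related Fields} \textbf{105}
(1996), 143--158.

\bibitem[HZ17]{HZ17}
M.~Hofmanov\'a and T.~Zhang. Quasilinear parabolic stochastic partial differential
equations: existence, uniqueness. \emph{Stochastic Process. Appl.} \textbf{127}
(2017). arXiv:1501.00548.

\bibitem[Kar95]{Kar95}
R.~L.~Karandikar. On pathwise stochastic integration. \emph{Stochastic Process.
Appl.} \textbf{57} (1995), 11--18.

\bibitem[KR79]{KR79}
N.~V.~Krylov and B.~L.~Rozovski\u{\i}. Stochastic evolution equations. In
\emph{Current problems in mathematics}, Vol.~14 (Russian), 71--147. VINITI, Moscow,
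1979.

\bibitem[LPS14]{LPS14}
P.-L.~Lions, B.~Perthame and P.~E.~Souganidis. Scalar conservation laws with rough
(stochastic) fluxes: the spatially dependent case. \emph{Stoch. Partial Differ.
Equ. Anal. Comput.} \textbf{2} (2014), 517--538.

\bibitem[LPT94]{LPT94}
P.-L.~Lions, B.~Perthame and E.~Tadmor. A kinetic formulation of multidimensional
scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.}
\textbf{7} (1994), 169--191.

\bibitem[LR15]{LR15}
W.~Liu and M.~R\"ockner. \emph{Stochastic partial differential equations: an
introduction}. Universitext. Springer, Cham, 2015.

\bibitem[PSS18]{PSS18}
S.~Punshon-Smith and S.~Smith. On the Boltzmann equation with stochastic kinetic
transport: global existence of renormalized martingale solutions. \emph{Arch.
Ration. Mech. Anal.} \textbf{229} (2018), 627--708.

\bibitem[SY78]{SY78}
C.~Stricker and M.~Yor. Calcul stochastique d\'ependant d'un param\`etre.
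\emph{Z. Wahrsch. Verw. Gebiete} \textbf{45} (1978), 109--133.

\end{thebibliography}
\end{document}
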